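\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Flying wing steady Ricci solitons from convex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Lai and Lee on the existence of steady gradient Ricci solitons with non-negative curvature operator, prescribed Ricci eigenvalues at a critical point of the potential, and prescribed symmetry. We also recover their non-collapsed subfamily. The solitons are obtained as long-time limits of Ricci flows starting from explicit smooth convex graphs. The estimates come from the maximum principle, and the eigenvalues are prescribed by the Poincar\'e--Miranda theorem. The proof uses no expanding solitons, no singular initial data and no stability theory.
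\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steady solitons with prescribed Ricci curvature}
Ricci solitons are the self-similar solutions of the Ricci flow, and they serve as models for its singularities. A complete Riemannian manifold $(M,g)$, together with a smooth function $f$, is a \emph{steady gradient soliton} if
\[
\Ric=\nabla^2f .
\]
The classical positively curved examples are Hamilton's cigar \cite{Hamilton1988} and the Bryant solitons \cite{Bryant}. Lai \cite{Lai} found a one-parameter family with $\mathbb Z_2\times O(n-1)$-symmetry in every dimension $n\geq3$, which for $n=3$ consists of the flying wings predicted by Hamilton. Examples with $O(p)\times O(q)$-symmetry are due to Lavoyer--Peachey \cite{LP}, and K\"ahler examples to Chan--Conlon--Lai \cite{CCL} and Apostolov--Cifarelli \cite{AC}. For recent work on the classification in dimension four, see \cite{Deng,Fang}.

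Chan, Lai and Lee \cite[Theorem 1.1]{CLL} showed that the Ricci eigenvalues at a critical point of $f$ can be chosen freely, provided that the two largest agree. The purpose of this paper is to give an elementary proof of their theorem. They state it for $n\geq4$; the proof below covers the lower dimensions as well. For $a\in\R^n$, let $G_a\subset O(n)$ be the group of orthogonal matrices commuting with $\diag(a_1,\dots,a_n)$.

\begin{thm}[Chan--Lai--Lee]\label{thm:main}
Let $n\geq2$, and let $0\leq\lambda_1\leq\dots\leq\lambda_{n-1}=\lambda_n$ satisfy $\lambda_1+\dots+\lambda_n=1$. There is a steady gradient soliton $(M^n,g,f)$ with $\Rm\geq0$, and a critical point $p$ of $f$, such that $R(p)=1$ and $\Ric(p)=\diag(\lambda_1,\dots,\lambda_n)$ in some orthonormal frame. The group $G_\lambda$ acts on $M$ by isometries preserving $p$ and $f$, and in this frame it acts on $T_pM$ in the standard way.
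\end{thm}

In particular, if $1=i_1<\dots<i_{k+1}=n$ and $\lambda_{i_j}=\dots=\lambda_{i_{j+1}-1}$ for $1\leq j\leq k$, then the soliton is symmetric under the subgroup
\[
O(i_2-i_1)\times\dots\times O(i_k-i_{k-1})\times O(i_{k+1}-i_k+1)\subset G_\lambda ,
\]
as asserted in \cite{CLL}. The construction also gives \cite[Theorem 1.2]{CLL}, with a constant depending only on the dimension.

\begin{thm}\label{thm:noncollapsed}
If $n\geq3$ and $\lambda_{n-2}=\lambda_n$, then the soliton in Theorem~\ref{thm:main} can be taken to be $\kappa(n)$-non-collapsed on all scales. Hence for $2\leq k\leq n-2$ there is an $(n-k-1)$-parameter family of pairwise non-homothetic, non-collapsed, $O(k+1)$-symmetric steady gradient solitons of dimension $n$ with $\Rm\geq0$.
\end{thm}

\subsection{Ricci flow starting from smooth convex graphs}
In \cite{Lai,CLL} the steady solitons are limits of Deruelle's expanding solitons \cite{Deruelle}, whose asymptotic cones are made to collapse. The links of the cones in \cite{CLL} are smoothings of spherical polyhedra. Most of the work there goes into making the smoothing continuous and equivariant, which requires Ricci flows from singular metrics and an $L^\infty$ stability theorem for them. That theorem has since been extended by Chan--Lavoyer--Lee \cite{CLaL}, and Flower--Lee--Schulze \cite{FLS} have proved a general uniqueness theorem for non-negatively curved flows from singular data. We neither use nor reprove any of these results. Our flows start from smooth metrics of bounded curvature, so continuity and symmetry follow from the classical uniqueness theorem.

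\medskip
\textit{Sketch of Theorem~\ref{thm:main}:}
Let $A=\diag(a_1,\dots,a_n)$ with $0\leq a_i\leq L$ and $a_{n-1}=a_n=L$. We round off the convex cone $\{y=|Ax|\}\subset\R^{n+1}$ by an explicit formula and run the Ricci flow from the induced metric. Along the flow, let $u$ solve the heat equation starting from half the squared length of the position vector. The rounding is chosen so that
\begin{equation}\label{eqn:key}
g+2t\Ric\ \leq\ \nabla^2u\ \leq\ g+2(t+1)\Ric
\end{equation}
holds at $t=0$. All three tensors solve the Lichnerowicz heat equation, so \eqref{eqn:key} persists. Together with a scalar companion, this inequality bounds the curvature and gives long-time existence. After division by $2t$, it says that $u/2t$ is almost a steady soliton potential once $t$ and $tR$ are large, and the latter holds at the origin when $L$ is large. Finally, the $i$-th Ricci eigenvalue at the origin is zero when $a_i=0$, and equals the $n$-th when $a_i=L$. These are the sign conditions of the Poincar\'e--Miranda theorem on the cube of parameters.

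\medskip
Several of the ideas have appeared before. Collapsing a family of cones while fixing the eigenvalues by a topological argument is the strategy of \cite{Lai,CLL}. Hoffman--Ilmanen--Mart\'in--White \cite{HIMW} used ellipsoids in a similar way to construct translators for mean curvature flow. The tensor $\nabla^2u-g-2t\Ric$ and its scalar companion are, up to normalization and a trace term, the obstruction tensor and function of Deruelle--Schulze--Simon \cite{DSS}. Chan--Lee--Peachey \cite{CLP} applied the maximum principle to this tensor to show that flows coming out of cones are expanders, extending work of Schulze--Simon \cite{SS}. The preservation of convexity under the coupled heat equation was studied by Ni \cite{Ni}, and $\Ric$ and $g+2\Ric$ are used as barriers on solitons in \cite{Brendle,Chodosh,Deruelle}. What we add is the family of initial metrics satisfying the two-sided bound \eqref{eqn:key}, and the observation that this bound can replace the theory of expanders.

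\section{Preliminaries: Ricci flow with bounded curvature}

In this section we record the classical results that we need. Call a metric on $\R^n$ \emph{tame} if it is uniformly equivalent to the Euclidean metric and each partial derivative of its coefficients, of any order, is bounded.

\begin{thm}[Hamilton, Shi, Chen--Zhu]\label{thm:classical}
Let $g_0$ be a tame metric on $\R^n$.
\begin{enumerate}
\item[(a)] Among complete Ricci flows starting from $g_0$ with bounded curvature on compact time intervals, there is a unique maximal one $g(t)$, $t\in[0,T)$. If $T<\infty$, its curvature is unbounded. If $|\Rm(g_0)|\leq K$, then $T>c_n/K$ and $|\Rm|\leq2K$ on $[0,c_n/K]$.
\item[(b)] If $|\Rm|\leq K$ on $[0,S]$, then the metrics $g(t)$, $t\in[0,S]$, are tame, with bounds depending only on $n,K,S$ and the bounds for $g_0$.
\item[(c)] If $|\Rm|\leq K$ on $[t-1,t]$, then $|\nabla^k\Rm|\leq C(n,k,K)$ at time $t$.
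\item[(d)] If $\Rm(g_0)\geq0$, then $\Rm(g(t))\geq0$.
\end{enumerate}
\end{thm}

See \cite{Shi1,ChenZhu} for (a) and (c), and \cite{Hamilton1986,Shi2} for (d). Part (b) is Shi's estimate with initial derivative bounds \cite[Theorem 14.16]{ChowII}, integrated in time. When $\Rm\geq0$ we have $\sec\leq R$, $\Ric\leq Rg$ and $|\Rm|\leq C_nR$, so it will be enough to bound the scalar curvature.

With the convention that $R_{ijij}$ is a sectional curvature, the Lichnerowicz Laplacian is
\[
(\Delta_Lh)_{ij}=\Delta h_{ij}+2R_{ikjl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki}.
\]
If $\p_tu=\Delta u$ along a Ricci flow, then (see \cite[Chapter 2]{CLN})
\begin{align}
(\p_t-\Delta_L)\nabla^2u&=0,&(\p_t-\Delta_L)\Ric&=0,\label{eqn:evo-tensor}\\
(\p_t-\Delta)|\nabla u|^2&=-2|\nabla^2u|^2,&(\p_t-\Delta)R&=2|\Ric|^2.\label{eqn:evo-scalar}
\end{align}
We use the following form of Hamilton's maximum principle, whose proof is recalled in Appendix~\ref{app:mp}.

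\begin{lma}\label{lma:mp}
Let $g(t)$ be as in Theorem~\ref{thm:classical} with $\Rm\geq0$, and let $S<T$. Let $h$ be a smooth symmetric $2$-tensor on $\R^n\times[0,S]$ with $|h|$ bounded by a polynomial in $|x|$. If $(\p_t-\Delta_L)h\geq0$ and $h\geq0$ at $t=0$, then $h\geq0$. The same holds for functions, with $\Delta$ in place of $\Delta_L$.
\end{lma}

The only topological input is the Poincar\'e--Miranda theorem \cite{Miranda}.

\begin{thm}[Poincar\'e--Miranda]\label{thm:PM}
Let $F:[0,L]^d\to\R^d$ be continuous. Suppose that for each $i$ we have $F_i(b)\leq0$ when $b_i=0$, and $F_i(b)\geq0$ when $b_i=L$. Then $F$ has a zero.
\end{thm}

This is Brouwer's fixed point theorem applied to $b\mapsto\pi(b-F(b))$, where $\pi$ is the nearest-point projection onto the cube.

\section{Ricci flow from convex graphs}

In this section we construct the flows from which the solitons will be extracted. Let $o$ denote the origin of $\R^n$, and for $L\geq1$ put
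\[
\Omega_L:=\{a\in[0,L]^n:\ a_{n-1}=a_n=L\}.
\]

\begin{thm}\label{thm:flows}
For each $a\in\Omega_L$ there are a Ricci flow $g=g_a(t)$ of tame metrics with $\Rm\geq0$ and a smooth function $u=u_a$, both defined on $\R^n\times[0,\infty)$, such that:
\begin{enumerate}
\item[(i)] $g$ and $u$ are $G_a$-invariant, and $\Ric(\p_i,\p_i)=0$ if $a_i=0$;
\item[(ii)] for each $t$, the map $a\mapsto g_a(t)$ is continuous from $\Omega_L$ to $C^\infty_{loc}(\R^n)$;
\item[(iii)] $g+2t\Ric\leq\nabla^2u\leq g+2(t+1)\Ric$;
\item[(iv)] $s^2R(x,s)\leq(t+1)^2R(o,t)$ for all $x\in\R^n$ and $0\leq s\leq t$;
\item[(v)] $16\,tR(o,t)\geq L-n-2$ for all $t\geq1$.
\end{enumerate}
\end{thm}

\subsection{The initial data}
We smooth the function $|s|$ by convolving it with the standard Gaussian. The result is the even function
\[
\phi(s):=\sqrt{\tfrac2\pi}\left(e^{-s^2/2}+s\int_0^se^{-r^2/2}\,dr\right).
\]
We have $\phi'(s)=\sqrt{2/\pi}\int_0^se^{-r^2/2}dr$ and $\phi''(s)=\sqrt{2/\pi}\,e^{-s^2/2}$. The difference $\phi(s)-s$ is decreasing, and tends to zero with all its derivatives as $s\to\infty$. Therefore
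\begin{equation}\label{eqn:phi}
\phi-s\phi'=\phi''>0,\qquad s\phi''\leq\phi'\leq1,\qquad\phi\geq s\qquad\text{for }s\geq0.
\end{equation}
Given $a\in\Omega_L$, let $A=\diag(a_1,\dots,a_n)$ and define on $\R^n$
\[
y(x):=\phi(|Ax|),\qquad g_0:=\sum_i dx_i^2+dy^2,\qquad u_0:=\tfrac12(|x|^2+y^2).
\]
Thus $g_0$ is the metric induced by the embedding $X=(x,y(x))$ into $\R^{n+1}$, and $u_0=\frac12|X|^2$.

\begin{lma}\label{lma:initial}
The metric $g_0$ is tame, with bounds depending only on $n$ and $L$. It satisfies $\Rm\geq0$ and
\[
g_0\leq\nabla^2u_0\leq g_0+2\Ric,\qquad0<2u_0-|\nabla u_0|^2\leq4R.
\]
\end{lma}

\begin{proof}
The function $z\mapsto\phi(|z|)$ is smooth on $\R^n$, and its derivatives of each positive order are bounded. This gives tameness. Its Euclidean Hessian has the eigenvalue $\phi''$ in the radial direction and $\phi'/|z|$ in the others, where the quotient is read as $\phi''(0)$ at $z=0$. Write $s=|Ax|$, and let $D$ be the Euclidean derivative. By \eqref{eqn:phi} we have $|Dy|\leq L$, $\ y-x\cdot Dy=\phi''(s)$, and
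\begin{equation}\label{eqn:D2y}
\phi''(s)|Av|^2\leq D^2y(v,v)\leq\frac{\phi'(s)}{s}|Av|^2 .
\end{equation}

Put $W=\sqrt{1+|Dy|^2}$. The graph has unit normal $N=(-Dy,1)/W$ and second fundamental form $\II=D^2y/W\geq0$. Let $\sigma:=\langle X,N\rangle=\phi''(s)/W>0$. Since $\nabla^2X=\II\cdot N$ and $\nabla u_0$ is the tangential part of $X$,
\begin{equation}\label{eqn:u0}
\nabla^2u_0=g_0+\sigma\II,\qquad2u_0-|\nabla u_0|^2=\sigma^2 .
\end{equation}
For $v$ in the plane spanned by $\p_{n-1}$ and $\p_n$, \eqref{eqn:D2y} gives $\II(v,v)\geq\sigma L^2|v|^2$, while $g_0(v,v)\leq(1+L^2)|v|^2\leq2L^2|v|^2$. By the min-max principle, the principal curvatures $0\leq\mu_1\leq\dots\leq\mu_n$ satisfy
\[
\sigma\leq2\mu_{n-1}.
\]
By the Gauss equation, the curvature operator is diagonal in a principal frame, with entries $\mu_i\mu_l\geq0$ for $i<l$. In that frame $\Ric$ is diagonal as well, and
\[
2R_{ii}=2\mu_i\sum_{l\neq i}\mu_l\geq2\mu_i\mu_{n-1}\geq\sigma\mu_i,\qquad4R\geq8\mu_{n-1}\mu_n\geq\sigma^2 .
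\]
In view of \eqref{eqn:u0}, these are the required inequalities.
\end{proof}

\subsection{Two-sided estimates}
Let $g(t)$, $t\in[0,T)$, be the maximal Ricci flow from $g_0$. It has $\Rm\geq0$. Let $u$ solve
\[
\p_tu=\Delta_{g(t)}u,\qquad u(\cdot,0)=u_0 .
\]
More precisely, by Theorem~\ref{thm:classical}(b), on each compact time interval the equation for $u/(1+|x|^2)$ is linear and uniformly parabolic, and its coefficients and initial value are bounded with all derivatives. We take its unique bounded solution, whose derivatives are bounded by Schauder theory. So $u$ and its derivatives grow at most polynomially, and Lemma~\ref{lma:mp} applies to the quantities below.

\begin{prop}\label{prop:pinching}
Let $w:=2u-|\nabla u|^2-2nt$. On $\R^n\times[0,T)$ we have
\begin{gather}
g+2t\Ric\leq\nabla^2u\leq g+2(t+1)\Ric,\label{eqn:tensor}\\
4t^2R\leq w\leq4(t+1)^2R.\label{eqn:scalar}
\end{gather}
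\end{prop}

\begin{proof}
All four inequalities hold at $t=0$ by Lemma~\ref{lma:initial}. For $c\in\{0,1\}$ let $P_c:=g+2(t+c)\Ric$. Since $\Delta_Lg=0$ and $\p_tg=-2\Ric$, \eqref{eqn:evo-tensor} gives
\[
(\p_t-\Delta_L)(\nabla^2u-P_c)=0 .
\]
So \eqref{eqn:tensor} follows from Lemma~\ref{lma:mp}. Next, since $|P_c|^2=n+4(t+c)R+4(t+c)^2|\Ric|^2$, \eqref{eqn:evo-scalar} gives
\[
(\p_t-\Delta)\big(w-4(t+c)^2R\big)=2|\nabla^2u|^2-2|P_c|^2=2\langle\nabla^2u-P_c,\nabla^2u+P_c\rangle .
\]
Two non-negative symmetric tensors have non-negative inner product. By \eqref{eqn:tensor}, the right side is therefore non-negative for $c=0$ and non-positive for $c=1$. A second application of Lemma~\ref{lma:mp} proves \eqref{eqn:scalar}.
\end{proof}

\subsection{Long-time existence and curvature at the origin}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
We take the flow and the function just constructed. We first prove (i), (iii) and (iv) on $[0,T)$.

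The initial data are $G_a$-invariant, so by uniqueness $g$ and $u$ are too. If $a_i=0$, then $g_0$ is the product of $dx_i^2$ with a tame metric in the other variables, and by uniqueness the flow remains such a product. This proves (i), while (iii) is \eqref{eqn:tensor}.

Since $-\mathrm{Id}\in G_a$, we have $\nabla u(o,t)=0$. Put
\[
m(t):=w(o,t)=2u(o,t)-2nt .
\]
Fix $t$, and join $x$ to $o$ by a minimizing geodesic, of length $d$. As $\nabla^2u\geq g$,
\[
u(o,t)\geq u(x,t)-d\,|\nabla u|(x,t)+\tfrac12d^2\geq u(x,t)-\tfrac12|\nabla u|^2(x,t).
\]
This says that $w(x,t)\leq m(t)$. Hence, by \eqref{eqn:scalar},
\begin{equation}\label{eqn:m}
4t^2R(x,t)\leq m(t)\leq4(t+1)^2R(o,t).
\end{equation}
Moreover $m'=2\Delta u(o,t)-2n$, so the trace of \eqref{eqn:tensor} gives, for $t>0$,
\begin{equation}\label{eqn:dm}
0\leq m'(t)\leq4(t+1)R(o,t)\leq\frac{t+1}{t^2}\,m(t).
\end{equation}
In particular $m$ is non-decreasing, and (iv) follows from \eqref{eqn:m}.

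\medskip
We next show that $T=\infty$ and prove (ii). By Theorem~\ref{thm:classical}(a) there are $t_0,C>0$, depending only on $n$ and $L$, such that $T>t_0$ and $R\leq C$ on $[0,t_0]$. By \eqref{eqn:m} this bounds $m(t_0)$. Integrating \eqref{eqn:dm} from $t_0$ and using \eqref{eqn:m} again, we obtain
\[
R\leq C'e^{C't}\quad\text{on }\R^n\times[0,T),\qquad C'=C'(n,L).
\]
Thus $T=\infty$. By Theorem~\ref{thm:classical}(b), the metrics $g_a(t)$ are tame uniformly in $a\in\Omega_L$ and $t\in[0,S]$, for each $S$. If $a^j\to a$, then by the Arzel\`a--Ascoli theorem every subsequence of $g_{a^j}$ has a further subsequence converging in $C^\infty_{loc}(\R^n\times[0,S])$. The limit is a complete Ricci flow of bounded curvature starting from $g_a(0)$, so it equals $g_a$. This proves (ii).

\medskip
It remains to prove (v). The point is that the orbits of the rotation field $Y:=x_{n-1}\p_n-x_n\p_{n-1}$ are short. We have $g(t)\leq g_0$, $dy(Y)=0$ and $\p_tu=\Delta u>0$, so
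\begin{equation}\label{eqn:Y}
L|Y|_{g(t)}\leq L\sqrt{x_{n-1}^2+x_n^2}\leq|Ax|\leq y\leq\sqrt{2u_0}\leq\sqrt{2u}.
\end{equation}
Fix $t\geq1$ and let $Q:=R(o,t)$. Then $Q>0$ by \eqref{eqn:m}, since $m(t)\geq m(0)>0$. Put $r:=(4Q)^{-1/2}$. By (iv), $g(t)$ has $\sec\leq R\leq r^{-2}$.

Let $\gamma$ be a unit speed geodesic of $g(t)$ leaving $o$ in the direction of $\p_n$. By (i), $Y$ is a Killing field of $g(t)$, so it restricts to a Jacobi field along $\gamma$. This field vanishes at $o$, and its derivative there is the rotation of $\gamma'(0)$ through a right angle, which is a unit vector orthogonal to $\gamma'(0)$. Rauch's comparison theorem gives
\[
|Y|_{g(t)}(\gamma(r))\geq r\sin1\geq r/2 .
\]
On the other hand, $\sqrt{2u}$ is $1$-Lipschitz because $w\geq0$. So \eqref{eqn:Y} at $\gamma(r)$ yields $Lr/2\leq\sqrt{2u(o,t)}+r$. By \eqref{eqn:m}, $2u(o,t)\leq16t^2Q+2nt$. Dividing by $r$, we conclude that
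\[
\frac L2-1\leq\sqrt{64t^2Q^2+8ntQ}\leq8tQ+\frac n2 ,
\]
which is (v).
\end{proof}

\section{Steady solitons with prescribed eigenvalues}

In this section we prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prescribe the eigenvalues at a finite time.

\begin{claim}\label{claim:eigen}
For all $L,t\geq1$ there is $a\in\Omega_L$ such that $G_\lambda\subset G_a$, the frame $e_i:=\p_i/|\p_i|_{g_a(t)}$ at $o$ is orthonormal, and in this frame
\[
\Ric(o,t)=R(o,t)\diag(\lambda_1,\dots,\lambda_n).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:eigen}]
Every $G_a$ contains the coordinate reflections, so $g_a(t)$ and its Ricci tensor are diagonal at $o$. Let $\rho_i(a):=\Ric(e_i,e_i)\geq0$. By Theorem~\ref{thm:flows}(i) and (ii), $\rho_i$ is continuous, $\rho_i=0$ if $a_i=0$, and $\rho_i=\rho_l$ if $a_i=a_l$. Consider
\[
\mathcal C:=\{a\in\Omega_L:\ a_i=a_l\text{ whenever }\lambda_i=\lambda_l\},\qquad F_i:=\lambda_n\rho_i-\lambda_i\rho_n .
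\]
For $a\in\mathcal C$ we have $G_\lambda\subset G_a$. Choose a set $I$ consisting of one index for each distinct value $\lambda_i<\lambda_n$. The coordinates $(a_i)_{i\in I}$ identify $\mathcal C$ with the cube $[0,L]^I$, and
\[
F_i=-\lambda_i\rho_n\leq0\ \text{ if }a_i=0,\qquad F_i=(\lambda_n-\lambda_i)\rho_n\geq0\ \text{ if }a_i=L .
\]
By Theorem~\ref{thm:PM} there is $a\in\mathcal C$ with $F_i(a)=0$ for all $i\in I$. (If $I$ is empty, take the only point of $\mathcal C$.) Since $F_n=0$, and $F_i=F_l$ on $\mathcal C$ whenever $\lambda_i=\lambda_l$, all of $F_1,\dots,F_n$ vanish at $a$. Summing over $i$ gives $\rho_n=\lambda_nR(o,t)$. As $\lambda_n>0$, it follows that $\rho_i=\lambda_iR(o,t)$ for every $i$.
\end{proof}

For each large integer $j$, apply the claim with $L=t=j$. With the resulting parameter $a$, set
\[
Q_j:=R(o,j),\qquad g_j:=Q_j\,g_a(j),\qquad f_j:=\frac{u_a(\cdot,j)-u_a(o,j)}{2j}.
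\]
By Theorem~\ref{thm:flows}(v), $jQ_j\to\infty$. By (iv), $R\leq16Q_j$ on $\R^n\times[j/2,j]$. After parabolic rescaling by $Q_j$, this time interval has length $jQ_j/2\geq1$. So by Theorem~\ref{thm:classical}(c), the curvature of $g_j$ and each of its covariant derivatives are bounded independently of $j$.

The function $f_j$ is strictly convex and has a critical point at $o$. It therefore increases strictly along every geodesic leaving $o$, and there is no geodesic loop at $o$. Since $\sec(g_j)\leq16$, Klingenberg's lemma gives $\mathrm{inj}_{g_j}(o)\geq\pi/4$.

By the Cheeger--Gromov compactness theorem \cite{Hamilton1995}, a subsequence of $(\R^n,g_j,o)$ converges smoothly to a complete pointed manifold $(M,g,p)$ with $\Rm\geq0$. We may assume that the normalized coordinate frames at $o$ converge to an orthonormal frame at $p$. In this frame $\Ric(p)=\diag(\lambda_1,\dots,\lambda_n)$, and so $R(p)=1$.

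The Hessian and the Ricci tensor are unchanged when the metric is multiplied by a constant. Dividing (iii) by $2j$, we get
\[
0\leq\nabla^2f_j-\Ric(g_j)\leq\Big(\frac1{2jQ_j}+\frac{16}j\Big)g_j ,
\]
and the coefficient on the right tends to zero. Since $f_j$ and $df_j$ vanish at $o$, the functions $f_j$, pulled back to $M$, are locally bounded in $C^2$. A subsequence converges in $C^1_{loc}$ to a function $f$ with $f(p)=0$ and $df(p)=0$. The Hessians converge locally uniformly to $\Ric(g)$, so the convergence holds in $C^2_{loc}$ and
\[
\nabla^2f=\Ric(g).
\]
This equation shows that $f$ is smooth. Thus $(M,g,f)$ is a steady gradient soliton.

Finally, each $B\in G_\lambda$ is an isometry of $g_j$ preserving $o$ and $f_j$. Its differential at $o$ has matrix $B$ in the normalized coordinate frame, because $|\p_i|=|\p_l|$ at $o$ whenever $\lambda_i=\lambda_l$. By the Arzel\`a--Ascoli theorem, these maps subconverge to an isometry of $(M,g)$ which preserves $p$ and $f$ and has differential $B$ at $p$. This isometry must be $\exp_p(v)\mapsto\exp_p(Bv)$, so we obtain the required action of $G_\lambda$.
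\end{proof}

\begin{rem}\label{rem:Rn}
If $\lambda_1>0$, then $f$ is convex with a non-degenerate minimum at $p$, so it is proper and has no other critical point. Interpolate $G_\lambda$-invariantly between the radial field of normal coordinates near $p$ and $\nabla f$. The flow of the resulting field extends $\exp_p$ from a small ball to an equivariant diffeomorphism $T_pM\to M$. If exactly $k$ of the $\lambda_i$ vanish, one may take the product of $\R^k$ with an $(n-k)$-dimensional example. So $M$ can always be taken to be $\R^n$ with the linear action of $G_\lambda$.
\end{rem}

For Theorem~\ref{thm:noncollapsed} we need two more classical facts. The first is the Michael--Simon inequality \cite{MS} in its $L^2$ form. On a hypersurface of $\R^{n+1}$ with mean curvature $H$, where $n\geq3$, every $v\in C_c^\infty$ satisfies
\begin{equation}\label{eqn:MS}
\|v\|_{L^{2n/(n-2)}}^2\leq C_n\int\big(|\nabla v|^2+H^2v^2\big).
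\end{equation}
The second concerns Perelman's entropy
\[
\nu(g):=\inf\Big\{\tau E(v)-\int v^2\log v^2-\frac n2\log(4\pi\tau)-n\Big\},\quad E(v):=\int\big(4|\nabla v|^2+Rv^2\big),
\]
where the infimum is over $\tau>0$ and $v\in C_c^\infty$ with $\int v^2=1$. It is non-decreasing along complete Ricci flows of bounded geometry, and a complete metric with $\nu\geq-C$ is $\kappa(n,C)$-non-collapsed on all scales. See \cite[\S\S3--4]{Perelman}, and \cite{CTY,Zhang} for the monotonicity on non-compact manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:noncollapsed}]
If $\lambda_{n-2}=\lambda_n$, the parameters chosen in Claim~\ref{claim:eigen} satisfy $a_{n-2}=a_{n-1}=a_n=L$. In the notation of Lemma~\ref{lma:initial}, \eqref{eqn:D2y} gives
\[
\II\leq\frac{L^2\phi'(s)}{sW}\,g_0 .
\]
Equality holds on the vectors $v\in\mathrm{span}(\p_{n-2},\p_{n-1},\p_n)$ with $v\cdot x=0$, since for these $Av=Lv$ is orthogonal to $Ax$ and $dy(v)=0$. Such vectors form a space of dimension at least two. Hence $\mu_{n-1}=\mu_n$, and $H^2\leq n^2\mu_{n-1}\mu_n\leq n^2R$. By Jensen's inequality and \eqref{eqn:MS}, whenever $\int v^2=1$ we have
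\[
\int v^2\log v^2\leq\frac n2\log\|v\|_{L^{2n/(n-2)}}^2\leq\frac n2\log\big(C_n'E(v)\big).
\]
Writing $z=\tau E(v)$, we deduce that
\[
\nu(g_0)\geq\inf_{z>0}\Big(z-\frac n2\log(4\pi C_n'z)-n\Big)=:-C(n).
\]
By monotonicity and scale invariance, $\nu(g_j)\geq-C(n)$. The test functions have compact support, so this bound passes to the limit $g$, which is therefore $\kappa(n)$-non-collapsed on all scales.

For $2\leq k\leq n-2$, the vectors with $0<\lambda_1\leq\dots\leq\lambda_{n-k}=\dots=\lambda_n$ and sum $1$ form an $(n-k-1)$-parameter family, and each has $O(k+1)\subset G_\lambda$. By Hamilton's identity $R+|\nabla f|^2=\mathrm{const}$ and Remark~\ref{rem:Rn}, $p$ is the only maximum point of $R$. So the homothety class of $g$ determines $\lambda$.
\end{proof}

\appendix

\section{The maximum principle}\label{app:mp}

\begin{proof}[Proof of Lemma~\ref{lma:mp}]
Let $\psi:=e^{\Lambda t}(1+|x|^2)^q$, with $q$ so large that $|h|/\psi\to0$ as $|x|\to\infty$. By Theorem~\ref{thm:classical}(b), $|\Delta\psi|\leq C\psi$ and $\Ric\leq Cg$ on $[0,S]$, with $C$ independent of $\Lambda$. Fix $\Lambda>3C$. For $\e>0$, the tensor $h_\e:=h+\e\psi g$ satisfies
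\[
(\p_t-\Delta_L)h_\e\geq\e\big((\p_t\psi-\Delta\psi)g-2\psi\Ric\big)>0 .
\]
It is positive definite at $t=0$, and outside a fixed compact set at all times. If it is not positive definite everywhere, there is a first time at which it has a null vector $v\neq0$ at some point. There $(\p_th_\e)(v,v)\leq0$. Extending $v$ by radial parallel transport shows that $(\Delta h_\e)(v,v)\geq0$. The Ricci terms in $(\Delta_Lh_\e)(v,v)$ vanish because $h_\e(v,\cdot)=0$. In an orthonormal eigenbasis of $h_\e$, the remaining term is
\[
2\sum_k\Rm(v,e_k,v,e_k)\,h_\e(e_k,e_k)\geq0 .
\]
So $((\p_t-\Delta_L)h_\e)(v,v)\leq0$, a contradiction. Letting $\e\to0$ gives $h\geq0$. For a function $h$, argue in the same way at the first zero of $h+\e\psi$.
\end{proof}

\end{document}
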